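\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Po}{\mathbb P}
\newcommand{\de}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Qc}{\mathcal Q}
\renewcommand{\Re}{{\sf Re}\,}
\renewcommand{\Im}{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Proper self-maps of convex domains]{Proper holomorphic self-maps of
strictly convex domains with $C^1$ boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subset\C^N$, $N\geq 2$, be a bounded strictly convex, or just
$\C$-strictly convex, domain whose boundary is of class $C^1$. We show that
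every proper holomorphic self-map of $D$ is an automorphism. We also describe
the critical set of a proper holomorphic map between two such domains: each of
its components is a holomorphic graph, along which the differential
annihilates a fixed direction.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ and $D'$ be bounded domains in $\C^N$. A holomorphic map
$F\colon D\to D'$ is {\sl proper} if preimages of compact sets are compact.
Such a map is a finite branched covering, and its {\sl critical set} is the
hypersurface where its Jacobian vanishes (see, {\sl e.g.},
\cite[Ch.~15]{Ru}).

The unit disc has proper self-maps of every degree. In contrast, Alexander
\cite{Al} proved that the proper self-maps of the unit ball of $\C^N$,
$N\geq2$, are automorphisms. A long-standing problem asks whether smoothness of
the boundary always forces this rigidity (see \cite{Be} and
\cite[Section~7.3]{PSS}).

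The answer is affirmative for strongly pseudoconvex domains \cite{Pi} and for
pseudoconvex domains with real analytic boundary \cite{BB}. It is also
affirmative for several classes with rotational symmetry: complete Reinhardt
domains with $C^2$ boundary \cite{Ber}, pseudoconvex quasi-circular domains of
finite type in $\C^2$ \cite{CPS}, and a class of balanced domains of finite
type \cite{Ja}. Opshtein \cite{O1,O2,O3} approached the problem by iteration,
and obtained strong restrictions on a non-injective proper self-map of a
smoothly bounded convex domain. These arguments work with the Levi form and
with the smooth extension of the map to the boundary. The results we know below
$C^2$ regularity concern special families, such as bounded symmetric domains
\cite{HN} and Reinhardt domains in $\C^2$ \cite{IK}.

Here we solve the problem for all strictly convex domains, with no assumption
of symmetry or type, and with only one derivative on the boundary. Recall that
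a convex domain is {\sl strictly convex} if its boundary contains no segment,
and {\sl $\C$-strictly convex} if each complex line disjoint from the domain
meets its boundary at most once. The first property implies the second. In
Section~\ref{self} we prove:

\begin{theorem}\label{main}
Let $D\subset\C^N$, $N\geq2$, be a bounded $\C$-strictly convex domain with
$C^1$ boundary. Then every proper holomorphic map $f\colon D\to D$ is an
automorphism.
\end{theorem}

By a theorem of Klee \cite{Kl}, this applies to a residual set of bounded
convex domains. We do not settle the problem for arbitrary smoothly bounded
domains, nor for convex $C^1$ domains which are not $\C$-strictly convex.

A $C^1$ boundary has no Levi form and may have no strongly pseudoconvex point.
We use instead the following description of the critical set, proved in
Section~\ref{critical}.

\begin{theorem}\label{structure}
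Let $D,D'\subset\C^N$, $N\geq2$, be bounded $\C$-strictly convex domains with
$C^1$ boundary. Let $F\colon D\to D'$ be a proper holomorphic map, and let $W$
be an irreducible component of its critical set. Then there is a
one-dimensional subspace $K\subset\C^N$ such that $dF_z(K)=0$ for all $z\in W$,
and the projection $\pi\colon\C^N\to\C^N/K$ maps $W$ biholomorphically onto
$\pi(D)$. In particular, $W$ is a holomorphic retract of $D$.
\end{theorem}

The proofs rest on complex geodesics, their left inverses, and backward
iteration. In Section~\ref{boundary} we average the local branches of $F^{-1}$
to find complex geodesics inside $W$. In Section~\ref{discs} we show that,
because $\de D'$ is $C^1$, such a disc can be displaced unusually far in the
direction of $\ker dF$; convexity of $D$ then keeps this direction from
turning. In Section~\ref{self} we apply Theorem~\ref{structure} to all the
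iterates of a self-map. The backward orbit of the critical set behaves like an
arrangement of hyperplanes, and this yields a totally invariant retract, which
we finally rule out.

\section{Complex geodesics in $\C$-strictly convex domains}\label{geodesics}

Throughout the paper $N\geq2$, and $D,D'\subset\C^N$ are bounded
$\C$-strictly convex domains with $C^1$ boundary. We write $\D$ for the unit
disc, $B(p,r)$ for Euclidean balls, $\delta_D$ for the distance to $\de D$, and
$h\cdot v$ for the value of a complex covector $h$ on a vector $v$. For
$p\in\de D$ there is exactly one unit covector $\nu(p)$ such that
$\Re\nu(p)\cdot(p-x)>0$ for all $x\in D$. It is continuous in $p$, and
$\C$-strict convexity means that
\begin{equation}\label{strict}
\nu(p)\cdot(p-x)\neq0\qquad\text{for all }x\in\overline D\setminus\{p\}.
\end{equation}
Thus $\Psi_p(x)=1/(1+\nu(p)\cdot(p-x))$ equals $1$ at $p$ and has modulus $<1$
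elsewhere on $\overline D$. For an analytic subset $W$ of $D$ we put
$\de W=\overline W\cap\de D$.

\begin{lemma}\label{unique}
Let $W\subset D$ be an analytic hypersurface, $p\in\de W$, and $B$ a ball
centered at $p$. If a bounded holomorphic function $u$ on $W\cap B$ tends to
$0$ at all points of $\de W\cap B$, then $u$ vanishes on $W$ near $p$. In
particular, $\de W$ has no isolated points.
\end{lemma}

\begin{proof}
Let $B'$ be a smaller concentric ball and let $\theta<1$ bound $|\Psi_p|$ on
$\overline D\cap\de B'$. The maximum principle gives
$|u\Psi_p^j|\leq\theta^j\sup|u|$ on $W\cap B'$ for all $j$. Hence $u=0$ where
$|\Psi_p|>\theta$. For the last assertion use the coordinates of $z-p$.
\end{proof}

Let $k_D$ and $\kappa_D$ be the Kobayashi distance and metric. A {\sl complex
geodesic} is a holomorphic map $\vp\colon\D\to D$ with a holomorphic {\sl left
inverse} $\chi\colon D\to\D$. By Lempert's theorem
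(\cite{Le1,Le2}, \cite[Ch.~11]{JP}) there is a complex geodesic through any two
points, and one tangent to any given vector. So $k_D$ and $\kappa_D$ agree with
their Carath\'eodory counterparts, $\kappa_D(z;\cdot)$ is a norm, and
$\log\tanh k_D(\cdot,z)$ is plurisubharmonic. Fix $o\in D$. We shall use the
elementary bounds
\begin{equation}\label{elem}
c|v|\leq\kappa_D(z;v)\leq|v|/\delta_D(z),\qquad
\delta_D(z)\geq c\,e^{-2k_D(o,z)},
\end{equation}
where $c>0$. Put $(z|w)_o=\frac12[k_D(z,o)+k_D(w,o)-k_D(z,w)]$. The next result
is due to Nikolov \cite[Thm.~2, formula~(3), Prop.~7]{Ni}; for strictly convex
domains, part (1) is in \cite{NS}.

\begin{theorem}\label{visible}
Let $p,q\in\de D$ be distinct.
\begin{enumerate}
\item $(z|w)_o$ stays bounded as $z\to p$ and $w\to q$, and the real
$k_D$-geodesics joining points near $p$ to points near $q$ meet a fixed compact
subset of $D$.
\item $(z|w)_o\to\infty$ as $z,w\to p$.
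\end{enumerate}
\end{theorem}

We also need the duality of Lempert and Royden--Wong \cite{Le1,RW}. We recall
the argument, because the value of the dual map at the origin matters to us.
The strict convexity of $\kappa_D(z;\cdot)$ is also known, see \cite{NZ}.

\begin{proposition}\label{dual}
Let $z\in D$ and let $h_0\neq0$ be a covector. Among the holomorphic maps
$\vp\colon\D\to D$ with $\vp(0)=z$, exactly one maximizes
$\Re h_0\cdot\vp'(0)$. Moreover:
\begin{enumerate}
\item there is a covector-valued $h\in H^1(\D)$ with $h(0)=h_0$ such that, for
a.e.\ $\zeta\in\de\D$, $\vp(\zeta)\in\de D$ and $\bar\zeta h(\zeta)$ is a
positive multiple of $\nu(\vp(\zeta))$;
\item $\vp$ has a left inverse which vanishes on
$\{x\in D\mid h_0\cdot(x-z)=0\}$;
\item the norm $\kappa_D(z;\cdot)$ is strictly convex, and $C^1$ away from $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $z=0$, and let $\mu$ be the Minkowski functional of $D$. The maximum
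$L>0$ is attained, and rotating $\D$ shows that $h_0\cdot\vp'(0)=L$ for every
maximizer. For $u$ holomorphic on $\D$ and continuous on $\overline\D$, with
$u(0)=0$, we have $\Re h_0\cdot u'(0)\leq L\max_{\de\D}\mu(u)$. By Hahn--Banach
the left-hand side extends, with the same bound, to a functional
$\Re\int u\cdot dm$ on $C(\de\D,\C^N)$. The F. and M. Riesz theorem gives
$dm=\bar\zeta h\,d\theta/2\pi$ with $h\in H^1$ and $h(0)=h_0$. For every
maximizer $\vp$ we then have
\[
L=\int\Re(\bar\zeta h\cdot\vp)\frac{d\theta}{2\pi}\leq
\int\max_{x\in\overline D}\Re(\bar\zeta h\cdot x)\frac{d\theta}{2\pi}\leq L,
\]
which proves (1). If $\vp_1$ is another maximizer, the $H^1$ function
$h\cdot(\vp-\vp_1)/\zeta$ vanishes at $0$ and has imaginary boundary values. So
it vanishes identically, and $\vp_1=\vp$ by \eqref{strict}.

It is a standard consequence of (1) that for $x\in D$ the equation
$h(\zeta)\cdot(x-\vp(\zeta))=0$ has a unique root $\chi(x)\in\D$, which is
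holomorphic in $x$ (see \cite[Section~11.2]{JP}). This gives (2).

The closed unit ball of $\kappa_D(z;\cdot)$ consists of the derivatives at $0$
of discs centered at $z$. Each nonzero covector has a unique maximizer on it,
so it is strictly convex. If $h_0$ and $\tilde h_0$ have the same maximizer,
they define the same $\vp$. By (1), $h\wedge\tilde h\in H^{1/2}$ then has zero
boundary values, and $\tilde h_0$ is a positive multiple of $h_0$. Thus
supporting hyperplanes are unique, and (3) follows.
\end{proof}

We call $\vp$ the {\sl extremal disc} of $(z,h_0)$.

\begin{lemma}\label{small}
Let $z_j\to p\in\de D$, and suppose that the hyperplanes
$\{h_j\cdot(x-z_j)=0\}$ meet a fixed compact subset of $D$. Then the extremal
discs $\vp_j$ of $(z_j,h_j)$ converge to $p$ uniformly on $\D$.
\end{lemma}

\begin{proof}
Let $a_j$ be a point of the compact set on the $j$-th hyperplane. The left
inverse $\chi_j$ vanishes at $z_j$ and $a_j$. So for $x\in\vp_j(\D)$
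\[
k_D(z_j,x)=k_\D(\chi_j(a_j),\chi_j(x))\leq k_D(a_j,x).
\]
Hence $\vp_j(\D)$ eventually leaves every compact subset of $D$. Since it
contains a real geodesic from $z_j$ to each of its points,
Theorem~\ref{visible}.(1) shows that these sets accumulate only at $p$.
\end{proof}

\section{Boundary behavior of proper maps}\label{boundary}

In Sections~\ref{boundary}--\ref{critical}, $F\colon D\to D'$ is a proper
holomorphic map of degree $d$. Fibers of $F$ are counted with multiplicity.

\begin{proposition}\label{extension}
The map $F$ extends continuously to $\overline D$, and the extension has finite
fibers.
\end{proposition}

\begin{proof}
We claim that there is $C>0$ such that, for all $z\in D$ and $w\in D'$,
\begin{equation}\label{lift}
\min_{F(x)=w}k_D(z,x)\leq k_{D'}(F(z),w)+C.
\end{equation}
Assume $w\neq F(z)$, and let $\psi$ be a complex geodesic with $\psi(0)=F(z)$
and $\psi(r)=w$, $r>0$. The function
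$u(\zeta)=\sum_{F(x)=\psi(\zeta)}\log\tanh k_D(x,z)$ is negative and
subharmonic. By the Puiseux expansion, one point of the fiber is
$z+O(|\zeta|^{1/d})$ as $\zeta\to0$. The maximum principle gives
$u(\zeta)\leq\frac1d\log|\zeta|$. Hence $\tanh k_D(x,z)\leq r^{1/d^2}$ for some
$x\in F^{-1}(w)$, and \eqref{lift} follows.

Put $o'=F(o)$. Taking $w=o'$ in \eqref{lift}, we see that
$k_D(o,z)-k_{D'}(o',F(z))$ is bounded. So
$(F(z)|F(x))_{o'}\geq(z|x)_o-O(1)$, and by Theorem~\ref{visible} the map $F$
has a limit at every boundary point.

Fix $q\in\de D'$ and a sequence $w_j\to q$ in $D'$. If $F(p)=q$, take
$z_j\to p$, and let $x_j\in F^{-1}(w_j)$ be given by \eqref{lift}. Then
$(z_j|x_j)_o\geq(F(z_j)|w_j)_{o'}-C\to\infty$, so $x_j\to p$. Therefore there
are at most $d$ such points $p$.
\end{proof}

Let $p\in\de D$ and $q=F(p)$. Take a ball $B$ centered at $p$ whose closure
contains no other preimage of $q$, and $r_0>0$ such that
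$F(\overline D\cap\de B)$ misses $B(q,r_0)$. Put
\[
U'=D'\cap B(q,r_0),\quad U=B\cap F^{-1}(U'),\quad
U_0=\{z\in U\mid|F(z)-q|<r_0/2\}.
\]
Then $U_0$ contains all points of $D$ near $p$, and $F\colon U\to U'$ is proper
of some degree $m(p)$, which does not depend on the choices. The function $m$
is upper semicontinuous on $\de D$. With these multiplicities, the fibers of
$F$ vary continuously over $\overline{D'}$.

Now fix an irreducible component $W$ of the critical set. There are an integer
$m\geq2$ and a subset $W^\circ\subset W$, whose complement is a proper analytic
subset, such that near each point of $W^\circ$ there are coordinates in the
source and in the target with
\begin{equation}\label{fold}
F(u)=(u_1^m,u_2,\dots,u_N),\qquad W=\{u_1=0\}.
\end{equation}
For $z\in W^\circ$ the line $K(z)=\ker dF_z$ is transversal to $W$. Clearly
$m(p)\geq m$ on $\de W$.

\begin{definition}
A point $p\in\de W$ is {\sl good} if $m(p)=m$.
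\end{definition}

\begin{lemma}\label{good}
The good points form a dense open subset of $\de W$.
\end{lemma}

\begin{proof}
Openness follows from semicontinuity. For a covector $\lambda$, let $J(z)$ be
the $m$-th derivative of the polynomial
$t\mapsto\prod_{F(x)=F(z)}(t-\lambda\cdot x)$ at $t=\lambda\cdot z$. Then $J$
is holomorphic on $D$, continuous on $\overline D$, and zero at the points of
$\de W$ which are not good. For generic $\lambda$ it does not vanish
identically on $W$. Lemma~\ref{unique} and the irreducibility of $W$ give
density.
\end{proof}

Let $p$ be good. For $w\in U'$ let $S(w)$ be the mean of the $m$ preimages of
$w$ in $U$. Since $D$ is convex, we obtain holomorphic maps
\[
S\colon U'\to D,\qquad T=S\circ F\colon U\to D.
\]
A point of $W\cap U$ has multiplicity at least $m$, so it is the only point of
its fiber in $U$. Thus $T$ is the identity on $W\cap U$. By \eqref{fold}, for
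$z\in W^\circ\cap U$ the map $dT_z$ is the projection onto the tangent space of
$W$ along $K(z)$.

\begin{lemma}\label{inside}
In Lemma~\ref{small}, suppose that $p$ is good, $z_j\in W^\circ$, and $h_j$
annihilates $K(z_j)$. Then $\vp_j(\D)\subset W\cap U_0$ for large $j$.
\end{lemma}

\begin{proof}
For large $j$ we have $\vp_j(\D)\subset U_0$. As $h_j\circ dT_{z_j}=h_j$, the
disc $T\circ\vp_j$ solves the same extremal problem, so $T\circ\vp_j=\vp_j$.
The differential of $T-{\sf id}$ at $z_j$ is nonzero. Hence near $z_j$ the
fixed points of $T$ lie in a smooth hypersurface, which must be $W$. The
identity principle concludes the proof.
\end{proof}

\section{Discs in the critical set}\label{discs}

Let $Q_r=\{\zeta\in\C\mid|\zeta|<r,\ \Im\zeta>0\}$, and write
$\zeta=\sigma+iy$. A family of holomorphic functions on $Q_r$ is {\sl tempered}
if its members satisfy $|G|\leq Cy^{-l}$ with common constants $C,l$. Such
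functions have boundary distributions on $(-r,r)$. On a given test function
these distributions are uniformly bounded, and they are continuous under
locally uniform convergence within the family (see
\cite[Thm.~3.1.11]{Ho} and its proof).

Suppose that the boundary distribution of $\Re G$ is nonnegative, and so a
measure. On any smaller half-disc $\Re G$ is then the Poisson integral of a
positive measure plus a harmonic function which extends by odd reflection.
Hence $\Re G$ is bounded below there, and $G$ has a.e.\ nontangential limits
with nonnegative real part.

We keep the notation of Section~\ref{boundary}, with $p$ a good point of
$\de W$.

\begin{proposition}\label{key}
Let $\vp\colon Q_2\to W\cap U_0$ be holomorphic, with image meeting $W^\circ$.
Let $h$ be a holomorphic covector-valued map on $Q_2$ such that
$h\cdot\vp'\not\equiv0$ and $h(\cdot+iy)$ converges in $L^1(-1,1)$ as $y\to0$.
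Assume that, for a.e.\ $\sigma\in(-1,1)$, $\vp(\sigma)\in\de D$ and $h(\sigma)$
is a positive multiple of $\nu(\vp(\sigma))$. Then on $\vp^{-1}(W^\circ)$
\[
h\cdot X=h\cdot X'=0
\]
for every local holomorphic map $X$ such that $X(\zeta)$ spans $K(\vp(\zeta))$.
\end{proposition}

\begin{proof}
The complement of $\vp^{-1}(W^\circ)$ is discrete. So it is enough to work on a
half-disc $Q=Q_r$, $r<1$, which we may shrink finitely many times. The map $h$
is tempered on $Q$. Put $\psi=F\circ\vp$, so that $S\circ\psi=\vp$. Let
$\rho+1$ be the Minkowski functional of $D'$ about an interior point. The
function $\rho$ is convex, Lipschitz, and $C^1$ near $\de D'$. By Hopf's lemma,
\begin{equation}\label{hopf}
\rho\circ\psi\leq-cy\quad\text{and}\quad\delta_{D'}\circ\psi\geq cy
\quad\text{on }Q.
\end{equation}

{\sl Step 1. There is a bounded holomorphic $\eta\colon Q\to\C^N$ such that
$\eta(\sigma)$ is complex tangent to $\de D'$ at $\psi(\sigma)$ for a.e.\
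$\sigma$, and $\eta(\zeta)\notin dF_{\vp(\zeta)}(\C^N)$ for generic $\zeta$.}

Put $g=h\circ dS_\psi$. Then $g\cdot\psi'=h\cdot\vp'\not\equiv0$. For $w\in D'$
and small $\ep>0$, the map $\psi_\ep=\psi+\ep(w-\psi)$ takes values in
$D'\cap B(q,3r_0/4)$, and
$\delta_{D'}(\psi_\ep)\geq(1-\ep)\delta_{D'}(\psi)$. By \eqref{hopf} and the
Cauchy estimates for $S$, the functions
\[
\ep^{-1}h\cdot(\vp-S\circ\psi_\ep)
\]
form a tempered family. Their boundary values are attained in $L^1$ and have
nonnegative real part, because $S$ maps into $D$. They converge to
$G_w=g\cdot(\psi-w)$ as $\ep\to0$. So, on a smaller $Q$ independent of $w$,
$\Re G_w$ is bounded below and has nonnegative boundary values a.e.

In particular, $G_w$ becomes bounded after multiplication by a bounded
zero-free holomorphic function, namely $1/(G_w+C)$ with $C$ large. As
$g\cdot(w-w')=G_{w'}-G_w$, there is a bounded zero-free $\beta$ such that
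$\beta g$ is bounded. Thus $g$ has nonzero boundary values a.e. Let $w$ range
over a countable dense subset of $D'$. We find that, for a.e.\ $\sigma$, the
covector $g(\sigma)$ supports $D'$ at $\psi(\sigma)\in\de D'$. Since $\de D'$
is $C^1$, its kernel is the complex tangent space.

The bounded fields $\beta(g_ie_j-g_je_i)$ span $\ker g$ wherever $g\neq0$. At a
point of $\vp^{-1}(W^\circ)$ where $g\cdot\psi'\neq0$, the hyperplane $\ker g$
differs from the hyperplane $dF_\vp(\C^N)$, which contains $\psi'$. One of
these fields is therefore transversal to $dF_\vp(\C^N)$ at that point, and
hence generically. We take it as $\eta$.

{\sl Step 2. On a smaller $Q$ there is a function $A(y)\geq1$, tending to
$\infty$ as $y\to0$, such that}
\begin{equation}\label{room}
\psi(\zeta)+\tau\eta(\zeta)\in U'\qquad\text{for }\tau\in\C,\ |\tau|<A(y)y.
\end{equation}

Indeed, $\rho(\psi+\tau\eta)+cy$ is bounded and subharmonic on $Q$. It is at
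most $C|\tau|$ on the semicircle, by \eqref{hopf}. Its a.e.\ boundary values on
the diameter are uniformly $o(|\tau|)$, by Step~1 and the uniform continuity of
$d\rho$ near $\de D'$. The harmonic measure of the semicircle is $O(y)$ on a
smaller half-disc, and there
\[
\rho(\psi+\tau\eta)\leq o(|\tau|)+C|\tau|y-cy.
\]
For each fixed $A$ this is negative when $|\tau|\leq Ay$ and $y$ is small.
Letting $A(y)\to\infty$ slowly, with $A(y)y\to0$, we get \eqref{room}.

{\sl Step 3. Lifting to $D$.} Let $x_1,\dots,x_m\in U$ be the preimages of
$\psi(\zeta)+\tau\eta(\zeta)$. They all equal $\vp(\zeta)$ when $\tau=0$. For a
covector $\lambda$ set
\[
\Pi_\zeta(\lambda)=\frac{\de}{\de\tau}\Big|_{\tau=0}
\prod_{i=1}^m\lambda\cdot(x_i-\vp(\zeta)).
\]
This is a homogeneous polynomial of degree $m$ in $\lambda$. Its coefficients
are holomorphic in $\zeta$, and are $O(1/y)$ by \eqref{room}. Near a point of
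$\vp^{-1}(W^\circ)$, formula \eqref{fold} gives
\begin{equation}\label{power}
\Pi_\zeta(\lambda)=\alpha(\zeta)\,(\lambda\cdot X(\zeta))^m,
\end{equation}
where $\alpha$ is holomorphic and vanishes exactly when
$\eta\in dF_\vp(\C^N)$. So $\alpha\not\equiv0$.

For real $\sigma$ and small $\omega$ with $\Im\omega>0$, put
\[
a(\sigma,\omega)=\Re h(\sigma)\cdot(\vp(\sigma)-\vp(\sigma+\omega)).
\]
Take $\zeta=\sigma+\omega$ and $L_i=h(\sigma)\cdot(x_i-\vp(\zeta))$. For a.e.\
$\sigma$ we have $a>0$ and $\Re L_i<a$, because $x_i\in D$. Thus
$\prod_iL_i/(2a-L_i)$ is a holomorphic function of $\tau$ on the disc
\eqref{room}, of modulus less than $1$, and zero at $0$. Set
$R(\zeta,\omega)=\Pi_{\zeta+\omega}(h(\zeta))$. The Schwarz lemma yields
\begin{equation}\label{schwarz}
|R(\sigma,\omega)|^{1/m}\leq
2a(\sigma,\omega)\,\bigl(A(\Im\omega)\,\Im\omega\bigr)^{-1/m}.
\end{equation}

{\sl Step 4. Averaging along the boundary.} Let $\vartheta\geq0$ be a test
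function supported near $0$ and equal to $1$ on an interval $I=[-r',r']$. Put
\[
b(\omega)=\int\vartheta(\sigma)\,h(\sigma)\cdot\vp(\sigma+\omega)\,d\sigma.
\]
The functions $\zeta\mapsto h(\zeta)\cdot\vp''(\zeta+\omega)$ form a tempered
family, so $b''$ is bounded. Hence $b$ extends to a closed half-disc about $0$
with Lipschitz derivative, and $b(0)=\int\vartheta\,h\cdot\vp$ by dominated
convergence. Since $\Re(b(0)-b(\omega))=\int\vartheta a\geq0$, we have
$\Re b'(0)=0$. For $\omega_s=s+is^2$, $s\to0^+$, it follows that
$\int\vartheta a(\cdot,\omega_s)=O(s^2)$. As $m\geq2$, \eqref{schwarz} gives
\begin{equation}\label{decay}
\int_I|R(\sigma,\omega_s)|^{1/m}d\sigma\leq
Cs^{2-2/m}A(s^2)^{-1/m}=o(s).
\end{equation}

Expand $R(\zeta,\omega)=\sum_jR_j(\zeta)\omega^j$, and suppose that the first
coefficient $R_k$ which is not identically zero has $k\leq m$. By Taylor's
formula, the functions $H_s=\omega_s^{-k}R(\cdot,\omega_s)$ form a tempered
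family on $Q_{r'}$ and converge to $R_k$. Each $H_s$ is a polynomial in $h$ with
bounded coefficients, so it belongs to the Smirnov class of $Q_{r'}$. Thus
$\log|H_s(\zeta)|$ is at most the integral of $\log|H_s|$ against the harmonic
measure of $Q_{r'}$ at $\zeta$. The contribution of the semicircle is bounded
above, since $\log(1/y)$ is integrable. The contribution of $I$ tends to
$-\infty$, by Jensen's inequality and \eqref{decay}. Hence $R_k\equiv0$, a
contradiction.

Therefore $R(\zeta,\omega)=O(\omega^{m+1})$. By \eqref{power},
$h(\zeta)\cdot X(\zeta+\omega)=O(\omega^2)$ for generic $\zeta$, which is the
assertion.
\end{proof}

\section{Critical sets of proper maps}\label{critical}

\begin{proposition}\label{constant}
The line $K(z)$ does not depend on $z\in W^\circ$, and it is annihilated by
$\nu(p)$ for all $p\in\de W$.
\end{proposition}

By Lemma~\ref{good}, it suffices to check the second assertion at good points.

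\begin{proof}[Proof for $N\geq3$]
Fix a good point $p$, an open ball $B_0\Subset D$, and $z\in W^\circ$ close to
$p$. Let $\mathcal H$ be the set of nonzero covectors $h_0\in K(z)^\perp$ such
that $\{h_0\cdot(x-z)=0\}$ meets $B_0$. It is open in $K(z)^\perp$, and nonempty
because $N\geq3$. By Lemma~\ref{inside}, if $z$ is close enough to $p$, the
extremal disc $\vp$ of $(z,h_0)$ lies in $W\cap U_0$ for all
$h_0\in\mathcal H$.

Apply Proposition~\ref{key} to $\vp(e^{i\zeta})$ and
$e^{-i\zeta}h(e^{i\zeta})$, with $h$ as in Proposition~\ref{dual}, and continue
the resulting identities analytically to the center of $\D$. Let $X$ be a
holomorphic field spanning $K$ on $W$ near $z$, and write $v(h_0)=\vp'(0)$. We
get $h_0\cdot dX_z(v(h_0))=0$. Setting $\Lambda=dT_z\circ dX_z\circ dT_z$, this
reads
\begin{equation}\label{tangent}
h_0\cdot\Lambda v(h_0)=0\qquad\text{for all }h_0\in\mathcal H.
\end{equation}

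The vector $v(h_0)$ is the unique maximizer of $\Re h_0$ on the closed unit
ball of $\kappa_D(z;\cdot)$. So the dual norm $\|\cdot\|_*$ is differentiable
at $h_0$, with differential $\lambda\mapsto\Re\lambda\cdot v(h_0)$. For small
$t\in\C$ the covector $h_t=h_0\circ e^{t\Lambda}$ belongs to $\mathcal H$, and
\eqref{tangent} shows that $\|h_t\|_*$ is constant. The holomorphic function
$t\mapsto h_t\cdot v(h_0)$ has maximal modulus at $0$, so it is constant. Thus
all the $h_t$ support the unit ball at $v(h_0)$, and $h_t=h_0$ by
Proposition~\ref{dual}.(3).

Hence $h_0\circ\Lambda=0$ for all $h_0\in\mathcal H$, and so for all
$h_0\in K(z)^\perp$. This means that $dX_z$ takes values in $K(z)$. The map
$K\colon W^\circ\to\Po^{N-1}$ therefore has zero differential on an open set,
and it is constant. Finally, $h\cdot K=0$ shows that $\nu$ annihilates $K$ at
a.e.\ boundary value of $\vp$. Letting $z\to p$ and using Lemma~\ref{small}, we
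get the same at $p$.
\end{proof}

In dimension two $W$ contains no small geodesics, and we use a piece of $W$
itself as the disc.

\begin{proof}[Proof for $N=2$]
{\sl Step 1. As $z\in W^\circ$ tends to a good point $p$, $K(z)$ tends to
$\ker\nu(p)$.} Otherwise there are $z_j\to p$ such that the lines $z_j+K(z_j)$
meet a fixed compact subset of $D$. Lemmas~\ref{small} and~\ref{inside} give
complex geodesics in $W$ which shrink to $p$. But the image of a complex
geodesic is a closed curve in $D$, so it would be the whole irreducible
curve~$W$.

{\sl Step 2. There are a good point $p$, a ball $B_1$ centered at $p$, and a
holomorphic map $Z\colon D\cap B_1\to W$ such that $Z={\sf id}$ on $W\cap B_1$
and $Z(x)\to p'$ as $x\to p'\in\de W\cap B_1$.}

The meromorphic map $K$ is holomorphic on the normalization $\widetilde W$ of
$W$. Given a good point $p$, choose linear coordinates with $\nu(p)=(1,0)$.
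Near $p$ the line $K(z)$ is spanned by $(a(z),1)$, with $a$ bounded and
holomorphic on $\widetilde W$. The line $z+K(z)$ contains $x$ exactly when
\[
E_x(z):=z_1-x_1-a(z)(z_2-x_2)=0.
\]
By Step~1 and \eqref{strict}, $E_p$ has a nonzero limit at each point of
$\de W\setminus\{p\}$ near $p$. Such points exist by Lemma~\ref{unique}, so the
lines do not all pass through $p$, and the zeros of $E_p$ are isolated.

Thus, for all small $\ep$ outside a countable set, $E_p$ is bounded away from
$0$ over $\de B(p,\ep)$. The same is true of $E_x$ for $x\in D$ near $p$.
Moreover, by Step~1 the zeros of $E_x$ over $B(p,\ep)$ stay away from $\de D$,
locally uniformly in $x\in D$. Their number, with multiplicity, is therefore
finite and independent of $x\in D$ near $p$. It is positive, as one sees by
taking $x\in W$, and it is nondecreasing in $\ep$. Let $\mu(p)$ be its value
for small $\ep$. The $\mu(p)$ zeros $z^i(x)$ then tend to $p$ as $x\to p$, and
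$\mu(p')\leq\mu(p)$ for $p'\in\de W$ near $p$.

Choose a good point $p$ at which $\mu$ is minimal. For $p'\in\de W$ near $p$ we
have $\mu(p')=\mu(p)$, so all the $z^i(x)$ tend to $p'$ as $x\to p'$. Apply
Lemma~\ref{unique} to the holomorphic functions $\sum_i(z^i_l(x)-x_l)^k$, for
$l=1,2$ and $1\leq k\leq\mu(p)$. We find that $z^i(x)=x$ for all $i$ and all
$x\in W$ near $p$. If $x\in W^\circ$, then $x$ is a simple zero of $E_x$,
because $K(x)$ is transversal to $W$. So $\mu(p)=1$, and we take $Z=z^1$.

{\sl Step 3. A parametrization of $W$ near $p$.} The curve $W\cap B_1$ is
smooth, being locally a holomorphic retract. Choose balls
$B_3\subset B_2\subset B_1$ centered at $p$ with
$Z(D\cap B_{i+1})\subset B_i$. Let $W_2$ be the component of $W\cap B_2$
containing $Z(D\cap B_3)$, and hence $W\cap B_3$. A smooth Jordan curve in
$W_2$ is contractible in $D\cap B_2$, and so, by means of $Z$, in $W\cap B_1$.
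It therefore bounds a disc in $W\cap B_1$, which lies in $W_2$ by the maximum
principle. Thus $W_2$ is simply connected, and there is a biholomorphism
$\vp\colon\D\to W_2$.

Let $p'\in\de W\cap B_3$. As $r\to0$, the nested path-connected sets
$\vp^{-1}(Z(D\cap B(p',r)))$ tend to $\de\D$, and $\vp$ tends to $p'$ uniformly
on them. By Koebe's lemma on arcs, a bounded nonconstant holomorphic function
cannot tend to a constant on arcs of diameter bounded below which approach
$\de\D$. So these sets shrink to a point $\xi(p')\in\de\D$. By Lindel\"of's
theorem $\vp$ has angular limit $p'$ at $\xi(p')$. Hence $\xi$ is injective.

Any cluster value $p'\in B_3$ of $\vp$ at a point $\zeta\in\de\D$ belongs to
$\de W$, because $W\cap B_3\subset W_2$. It satisfies $\xi(p')=\zeta$, because
$Z={\sf id}$ on $W\cap B_3$. The cluster set of $\vp$ at $\xi(p)$ is connected
and meets $B_3$ only at $p$, so it is $\{p\}$. After a M\"obius change of
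variable, we obtain an immersion $\vp\colon Q_2\to W\cap U_0$ with values as
close to $p$ as we wish, whose boundary values on $(-2,2)$ lie in $\de W$.

{\sl Step 4.} By Step~1, $\nu\circ\vp=(\nu_1\circ\vp)(1,-a\circ\vp)$ a.e.\ on
$(-2,2)$, and we may assume $|\arg\nu_1\circ\vp|\leq1/2$. Let $\Theta$ be
holomorphic on the upper half-plane, with $\Im\Theta$ the Poisson integral of
this argument extended by zero. Since $|\Im\Theta|\leq1/2<\pi/4$, the function
$e^\Theta/(\zeta+i)$ belongs to $H^2$ of the half-plane. Put
$h=e^\Theta(1,-a\circ\vp)$. As $K$ is transversal to $W^\circ$, we have
$h\cdot\vp'\not\equiv0$. Proposition~\ref{key}, with $X=(a\circ\vp,1)$, gives
$(a\circ\vp)'=0$. So $K$ is constant, and Step~1 gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Let $K$ be the line of Proposition~\ref{constant}. By continuity $dF(K)=0$ on
$W$. Since $\nu$ annihilates $K$ on $\de W$, we have
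$\pi(\de W)\subset\de\pi(D)$. Hence $\pi\colon W\to\pi(D)$ is proper, and $W$ is
the zero set of a reduced Weierstrass polynomial over $\pi(D)$. Over each point
of $\de\pi(D)$ there is only one point of $\overline D$, so the diameter of the
fibers tends to $0$ at $\de\pi(D)$. If the polynomial had degree at least $2$,
its discriminant would tend to $0$ there, and would vanish identically. So it
has degree~$1$.
\end{proof}

We next examine how such hypersurfaces intersect. For a nonzero subspace
$E\subset\C^N$, let $\pi_E$ be the projection onto $\C^N/E$.

\begin{definition}
A {\sl cross-section} of $D$ with {\sl direction} $E$ is a complex submanifold
$M\subset D$ which $\pi_E$ maps biholomorphically onto $\pi_E(D)$. We denote by
$R_M\colon D\to M$ the retraction with $x-R_M(x)\in E$. For $E=\C^N$, a
cross-section is a point.
\end{definition}

Let $E\neq\C^N$. The points of $\overline D$ over $\de\pi_E(D)$ form the set
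$\Sigma_E=\{p\in\de D\mid\nu(p)|_E=0\}$, on which $\pi_E$ is injective by
\eqref{strict}. So $R_M$ extends continuously to $\overline D$, it is the
identity on $\Sigma_E$, and $\de M=\Sigma_E$. In particular $M$ determines $E$.
If $M'$ is a cross-section with direction $E'$, the maximum principle for
$x-R_M(x)$ on $M'$ gives
\begin{equation}\label{nested}
E\subset E'\neq\C^N\quad\Longrightarrow\quad M'\subset M.
\end{equation}
In particular $E$ determines $M$. For a cross-section $W$ whose direction is
spanned by a vector $k$, write $x-R_W(x)=t_W(x)k$. Then $W=\{t_W=0\}$ and
$dt_W(k)=1$.

\begin{lemma}\label{meet}
Let $M$ and $W$ be cross-sections with directions $E$ and $\C k$, where
$k\notin E$. Then they meet transversally, and $M\cap W$ is a cross-section
with direction $E+\C k$.
\end{lemma}

\begin{proof}
Fix $x_0\in M$. The set $M\cap(x_0+E+\C k)$ is parametrized by the points
$x(s)\in x_0+sk+E$, where $s$ ranges over a bounded convex domain
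$G\subset\C$ containing $0$. For $s\in\de G$ the point $x=x(s)$ belongs to
$\Sigma_E$, and
\[
\Re\bigl(s\,\nu(x)\cdot k\bigr)=\Re\nu(x)\cdot(x-x_0)>0.
\]
Thus $x\notin\Sigma_{\C k}$, so $R_W(x)\in D$ and
$\Re\bigl(t_W(x)\,\nu(x)\cdot k\bigr)>0$. It follows that $t_W(x(s))/s$ omits
$(-\infty,0]$ on $\de G$. By the argument principle, $t_W(x(s))$ has exactly
one zero in $G$, and it is simple. The implicit function theorem completes the
proof.
\end{proof}

\begin{lemma}\label{count}
There are at most $d$ cross-sections $M$ of $D$ whose direction is contained in
$\ker dF_z$ for all $z\in M$.
\end{lemma}

\begin{proof}
Since $F$ is finite, the set where $dF$ has corank at least $c$ has codimension
at least $c$. So $\{(x,z)\in D\times D\mid dF_z(z-x)=0\}$ has dimension $N$,
and for almost every $x$ the zeros of $z\mapsto dF_z(z-x)$ are isolated. This
map is the limit, as $t\to1^-$, of
\[
\bigl[F(z)-F(x+t(z-x))\bigr]/(1-t).
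\]
The map $z\mapsto F(x+t(z-x))$ has relatively compact image in the convex
domain $D'$. Deforming it linearly to a constant keeps the zeros of the bracket
in a compact set, so there are exactly $d$ of them, with multiplicity. By
Hurwitz's theorem, $dF_z(z-x)$ has at most $d$ isolated zeros. Each $M$ as in
the statement provides the zero $z=R_M(x)$, and finitely many distinct $M$'s
provide distinct zeros for almost every $x$.
\end{proof}

\section{Proper self-maps}\label{self}

Suppose that $f\colon D\to D$ is proper of degree $d\geq2$. As $D$ is simply
connected, $f$ has critical points. Let $\Ac$ be the family of irreducible
components of the critical sets of the iterates $f^j$. These critical sets
increase with $j$, so $\Ac$ does not change when $f$ is replaced by an iterate.
By Theorem~\ref{structure}, each $W\in\Ac$ is a cross-section whose direction
is a line $K_W$.

The irreducible components of $f^{-1}(W)$ belong to $\Ac$ and are mapped onto
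$W$. We call them the {\sl children} of $W$, and we write $f^*W$ for the
divisor of $t_W\circ f$. If $W$ is critical for $f^j$, then $K_W=\ker df^j$ at
generic points of $W$. Hence the chain rule gives
\begin{equation}\label{chain}
df_z(K_V)\subset K_W\qquad\text{if $V$ is a child of $W$ and $z\in V$.}
\end{equation}

\begin{lemma}\label{split}
For each $W\in\Ac$, the multiplicities of the divisor $(f^N)^*W$ add up to at
least $2$.
\end{lemma}

\begin{proof}
Otherwise there are $W=W_0,W_1,\dots,W_N\in\Ac$ with $f^*W_j=W_{j+1}$. Let
$K_j$ be their directions. Let $s\leq N$ be the largest integer such that
$K_0,\dots,K_{s-1}$ are independent, and let $E$ be their span. By
Lemma~\ref{meet}, $M=W_0\cap\dots\cap W_{s-1}$ is a cross-section with
direction $E$. The set $f^{-1}(M)=W_1\cap\dots\cap W_s$ has codimension $s$, so
$K_1,\dots,K_s$ are independent, by Lemma~\ref{meet} and \eqref{nested}. Hence
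$W_1,\dots,W_s$ meet transversally. In other words, the differentials
$d(t_{W_j}\circ f)$, $0\leq j<s$, are independent along $f^{-1}(M)$.

If $s=N$, the point $M$ has a single preimage, which is not critical. This
contradicts $d\geq2$. If $s<N$, then $K_s\subset E$, so $f^{-1}(M)=M$, and $df$
induces isomorphisms between the normal spaces of $M$. Each $f^j|_M$ is finite,
so $df^j$ is invertible at generic points of $M$. This is impossible, since
$M\subset W$ is critical for some iterate.
\end{proof}

\begin{proposition}\label{invariant}
After replacing $f$ by an iterate, there are a cross-section $M$, with
direction $E$ of dimension $1$ or $2$, and an integer $n\geq2$, such that
$f^{-1}(M)=M$ and
\begin{equation}\label{normal}
f(z+v)-R_M(f(z+v))=P_z(v)+O(|v|^{n+1}),\qquad z\in M,\ v\in E.
\end{equation}
Here $P_z\colon E\to E$ is a homogeneous polynomial map of degree $n$,
holomorphic in $z$, with $P_z^{-1}(0)=\{0\}$, and the error is locally uniform
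in $z$.
\end{proposition}

\begin{proof}
By Lemma~\ref{split} we may assume that the multiplicities of $f^*W$ add up to
at least $2$ for all $W\in\Ac$. This persists under iteration.

Suppose first that $\Ac$ is finite. Every member has a child, and distinct
members have no common child. So each has exactly one, and $f^{-1}$ permutes
$\Ac$. For a suitable iterate $f^*W=nW$ with $n\geq2$, and we take $M=W$.

Suppose now that $\Ac$ is infinite. Let $V\neq V'$ be children of $W$, and let
$z\in V\cap V'$. The tangent spaces of $V$ and $V'$ at $z$ span $\C^N$, so the
image of $df_z$ is tangent to $W$. As $K_W$ is transversal to $W$,
\eqref{chain} gives $df_z(K_V+K_{V'})=0$. By Lemma~\ref{count}, the
cross-sections $V\cap V'$ obtained in this way, for all $W\in\Ac$, form a
finite family $\Qc$.

The same lemma shows that the critical set of $f$ has finitely many components.
So all but finitely many $W\in\Ac$ have at least two children. Two distinct
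members of $\Ac$ meet in an irreducible set of codimension $2$, so only
finitely many members contain two elements of $\Qc$. It follows that, for all
but finitely many $W$, the children of $W$ contain a common element
$M(W)\in\Qc$.

Call a cross-section of codimension $2$ an {\sl axis} if it lies in infinitely
many members of $\Ac$. By what precedes, $\Qc$ contains an axis. If $M'$ is an
axis, infinitely many $W\supset M'$ have the same $M(W)=M$, so $M$ is an axis.
Taking two of them, $W$ and $W'$, we get
\[
f^{-1}(M')=f^{-1}(W)\cap f^{-1}(W')=M.
\]
Thus $f^{-1}$ maps the finite set of axes in $\Qc$ to itself. Passing to an
iterate, we obtain an axis $M$ with $f^{-1}(M)=M$. Let $E$ be its direction.

If $W\supset M$, each child $V$ of $W$ satisfies $f(V\cap M)=M$, and hence
contains $M$. Fix $z\in M$. By Lemma~\ref{meet}, the linear forms
$(dt_V)_z|_E$, for $V\in\Ac$ containing $M$, are pairwise independent. The
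lowest homogeneous term of $v\mapsto t_W(f(z+v))$ is, up to a nonzero factor,
the product of these forms over the children of $W$, with their multiplicities.
Its degree $n_W\geq2$ does not depend on $z$, and the terms which correspond to
different $W$'s have no common factor.

Take distinct $W_1,W_2,W_3\supset M$. Near $f(z)$ we have
$t_{W_3}=\alpha t_{W_1}+\beta t_{W_2}$ with $\alpha,\beta$ zero-free. If
$n_{W_1}<n_{W_2}$, the lowest terms for $W_3$ and $W_1$ would be proportional.
By symmetry, $n_{W_1}=n_{W_2}=:n$. Since $t_{W_1},t_{W_2}$ are coordinates
transversal to $M$, this proves \eqref{normal} with $P_z^{-1}(0)=\{0\}$.
\end{proof}

For circular domains, the lowest homogeneous part of a proper map was studied
by Berteloot and Patrizio \cite{BP}. The following estimate plays a similar
role here.

\begin{lemma}\label{estimate}
In Proposition~\ref{invariant}, let $C=1$ if $M$ is a point and $C=2$
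otherwise. Then for $z\in M$ and $v\in E$
\[
C^{-n}\kappa_D(z;v)^n\leq\kappa_D(f(z);P_z(v))\leq C\kappa_D(z;v)^n.
\]
\end{lemma}

\begin{proof}
Write $R=R_M$ and assume $v\neq0$. Choose $\chi\colon D\to\D$ with $\chi(z)=0$
and $d\chi_z(v)=\kappa_D(z;v)$, and put $\beta_{z,v}=(\chi-\chi\circ R)/C$.
Then $|\beta_{z,v}|<1$, $\beta_{z,v}=0$ on $M$, and
\[
\beta_{z,v}(x)=C^{-1}d\chi_z(x-Rx)+o(|x-Rx|)\qquad\text{as }x\to z.
\]
If $\kappa_D(z;v)=1$, take $\vp\colon\D\to D$ with $\vp(0)=z$ and $\vp'(0)=v$.
By \eqref{normal},
\[
\beta_{f(z),P_z(v)}(f(\vp(\zeta)))
=C^{-1}\kappa_D(f(z);P_z(v))\,\zeta^n+o(|\zeta|^n),
\]
and the Schwarz lemma gives the upper bound.

For the lower bound, normalize $v$ so that $\kappa_D(f(z);P_z(v))=1$, and take
$\psi\colon\D\to D$ with $\psi(0)=f(z)$ and $\psi'(0)=P_z(v)$. The function
$u(\zeta)=\max_{f(x)=\psi(\zeta)}\log|\beta_{z,v}(x)|$ is negative and
subharmonic. As $\zeta\to0$ these points $x$ approach the finite set
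$f^{-1}(f(z))\subset M$, and $|x-Rx|^n=O(|\zeta|)$ by \eqref{normal}. So
$u(\zeta)\leq\frac1n\log|\zeta|$ on $\D$.

Now look for a solution of $f(x)=\psi(\tau^n)$ of the form $x=z'+\tau v'$, with
$(z',v')\in M\times E$. After dividing its $E$-component by $\tau^n$, this
equation becomes, at $\tau=0$,
\[
f(z')=f(z),\qquad P_{z'}(v')=P_z(v).
\]
Here $(z,v)$ is an isolated solution. By Hurwitz's theorem there are solutions
$(z',v')\to(z,v)$ as $\tau\to0$. For them
$|\tau|\geq|\beta_{z,v}(x)|=C^{-1}\kappa_D(z;v)|\tau|+o(|\tau|)$, and so
$\kappa_D(z;v)\leq C$.
\end{proof}

It remains to treat homogeneous maps of $\C^2$. As in \cite{CPS}, we use the
Julia set of the induced rational map.

\begin{lemma}\label{norm}
Let $\|\cdot\|$ be a strictly convex complex norm on $\C^2$, of class $C^1$
away from $0$. There is no homogeneous polynomial map $P\colon\C^2\to\C^2$ of
degree $n\geq2$ such that $\|P(x)\|=\|x\|^n$ for all $x$.
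\end{lemma}

\begin{proof}
Suppose that $P$ exists. It induces a rational map $[P]$ of $\Po^1$ of degree
$n$. The $C^1$ function $u(s)=\log\|(1,s)\|$ is not harmonic on any disc.
Indeed, if $u=\Re g$ there, the unit sphere would contain the analytic disc
$e^{-g(s)}(1,s)$. Near a point of the Fatou set of $[P]$, along a subsequence,
$\|P^j(1,s)\|$ would be comparable to $|\lambda\cdot P^j(1,s)|$ for some
covector $\lambda$, and $u=n^{-j}\log\|P^j(1,s)\|$ would be a uniform limit of
harmonic functions. So the Julia set is $\Po^1$, and every backward orbit of
$[P]$ is dense.

Write the differential of the norm at $x\neq0$ as $\Re\ell_x$, with $\ell_x$ a
complex covector. For $\|x\|=1$ we have $\ell_{P(x)}\circ dP_x=n\ell_x$. Let
$v$ span $\ker\ell_x$, and call the unit vector $x$ {\sl flat} if
$\|x+tv\|=1+o(|t|^2)$ as $t\to0$ in $\C$.

Suppose that $x$ is critical, in which case $dP_x(v)=0$, or that $P(x)$ is
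flat. In both cases $\|P(x)+t\,dP_x(v)\|=1+o(|t|^2)$. Since the norm is $C^1$,
\[
1\leq\|x+tv\|^n=\|P(x+tv)\|
=1+\tfrac12\Re\bigl(t^2\,\ell_{P(x)}\cdot d^2P_x(v,v)\bigr)+o(|t|^2).
\]
The coefficient of $t^2$ must vanish. So $x$ is flat, and
\begin{equation}\label{flex}
\Phi(x,v):=\det\bigl(dP_x(v),\,d^2P_x(v,v)\bigr)=0,
\end{equation}
because both vectors lie in $\ker\ell_{P(x)}$. By induction, \eqref{flex} holds
over the backward orbit of a critical direction of $P$. By density and
homogeneity it holds for all $x\neq0$ and $v\in\ker\ell_x$.

The polynomial $\Phi$ is not identically zero. Otherwise each curve
$t\mapsto P(x+tv)$ would have a constant tangent direction, that of its leading
coefficient $P(v)$. For a noncritical $x$ this would give $[P]=[dP_x]$, of
degree one.

Finally, $\ker\ell_{(1,s)}$ is spanned by $(u_s,su_s-\frac12)$, where
$u_s=\de u/\de s$. Since $\Phi$ is bihomogeneous, \eqref{flex} is a nontrivial
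polynomial relation between $s$ and the continuous function $u_s$. So $u_s$ is
holomorphic on some disc, and $u$ is harmonic there, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $f$ has degree at least $2$, and apply
Proposition~\ref{invariant}. If $M$ is a point $z$, then $N=2$, and
Lemma~\ref{estimate} gives $\kappa_D(z;P_z(v))=\kappa_D(z;v)^n$. This
contradicts Proposition~\ref{dual}.(3) and Lemma~\ref{norm}.

So $\dim M\geq1$. For $z\in M$ put
$P^{(j)}_z=P_{f^{j-1}(z)}\circ\dots\circ P_z$ and
\begin{align*}
r(z)&=\max\{|v|\mid v\in E,\ \kappa_D(z;v)\leq1\},\\
r_j(z)&=\max\{|v|\mid v\in E,\ |P^{(j)}_z(v)|\leq1\}.
\end{align*}
The map $(z,v)\mapsto(z,P_z^{(j)}(v))$ is a proper holomorphic self-map of
$M\times E$. The maximum of $|v|$ over its fiber at $(z,w)$ is therefore
continuous and plurisubharmonic in $(z,w)$. Taking the maximum over $|w|\leq1$,
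we see that $r_j$ is continuous and plurisubharmonic on $M$.

Iterating Lemma~\ref{estimate} gives
\[
\tfrac14\kappa_D(z;v)\leq\kappa_D\bigl(f^j(z);P^{(j)}_z(v)\bigr)^{1/n^j}
\leq2\kappa_D(z;v).
\]
Also $k_D(o,f^j(z))\leq k_D(o,z)+jk_D(o,f(o))$. By \eqref{elem}, the norm
$\kappa_D(f^j(z);\cdot)$ differs from the Euclidean one by a factor $e^{O(j)}$,
uniformly for $z$ in a compact set. On any compact subset of $M$ we thus have
$r/4\leq r_j\leq8r$ for large $j$. The maximum principle yields, for $z_0\in M$
and small $\ep>0$,
\[
r(z_0)\leq32\max\{r(z)\mid z\in M,\ \delta_D(z)=\ep\}.
\]
The right-hand side tends to $0$ with $\ep$. Otherwise Montel's theorem would
give a nonconstant holomorphic disc in $\overline D$ centered at some
$p\in\de D$, which the function $\Psi_p$ excludes. Hence $r(z_0)=0$, which is
absurd. So $f$ has degree one, and it is an automorphism.
\end{proof}

Theorem~\ref{main} applies, for instance, to the unit ball of the Schatten
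$p$-norm on $l\times l$ complex matrices, for $l\geq2$ and $1<p<\infty$. Its
boundary is not $C^2$ when $p<2$. Between different domains branching does
occur, and in Theorem~\ref{structure} the smoothness of the target cannot be
dropped:

\begin{example}
The map $G(z)=(z_1,z_2^2)$ is proper from $\{|z_1|^2+|z_2|^4<1\}$ onto the unit
ball. Its critical set is $\{z_2=0\}$, and $K$ is the $z_2$-axis. The same
formula maps the unit ball properly onto $\{|z_1|^2+|z_2|<1\}$, which is
strictly convex but not $C^1$. For $0<c<1$, consider the automorphism of the
ball
\[
\gamma(z)=\Bigl(\frac{\sqrt{1-c^2}\,z_1}{1-cz_2},\frac{z_2-c}{1-cz_2}\Bigr).
\]
The critical set of $G\circ\gamma$ is $\{z_2=c\}$. The kernel of the
differential at $(z_1,c)$ is spanned by $(z_1,c-1/c)$, and so it is not
constant.
\end{example}

\end{document}
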